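\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bfm}{\mathbf{m}}
\newcommand{\mcP}{\mathcal{P}}

\begin{document}
\title{Algebraic independence of multipliers of polynomial maps by a dimension count}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Gorbovickis that the multipliers of any
$k\le n-1$ distinct periodic orbits of a centered monic polynomial of degree $n$
are independent as functions of any $k$ of its coefficients. The proof is a
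dimension count. It needs no monodromy theorem and no formula for the
derivatives of the multipliers.
\end{abstract}

\section{Introduction}
The multiplier of a periodic orbit of a polynomial is a multiple valued algebraic
function of the coefficients. I.~Gorbovickis~\cite{G1} proved that in degree $n$
the multipliers of any $n-1$ distinct orbits are algebraically independent
over~$\bbC$. More precisely, he proved that the Jacobian of any $k$ multipliers
with respect to any $k$ coefficients is not identically zero. In this paper we
give an elementary proof of this more precise statement.

For orbits whose periods have a small sum, independence was first obtained by
Yu.~Zarhin~\cite{Z}. The proof in~\cite{G1} for arbitrary periods has two parts:

(i) the derivatives of the multipliers at $z^n$ are computed, and a count of
periodic points shows that the Jacobian is nonzero for \emph{some} orbits of the
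given periods;

(ii) the conclusion is transferred to \emph{all} orbits of these periods by means
of Schleicher's theorem~\cite{S} on the monodromy of periodic points in the family
$z^n+c$.

\noindent A second proof~\cite{G2}, for $k=n-1$, keeps (ii) and replaces (i) by the
construction of a polynomial with $n-1$ attracting orbits. It uses the
Fatou--Shishikura inequality and Milnor's parameterization of hyperbolic
components. The later results for maps of several variables~\cite{GT} and for
rational maps~\cite{G3} also depend on a monodromy step like~(ii).

We avoid both parts by working with the given orbits from the start. We rescale
the polynomials so that periodic points degenerate to the roots of a limit
polynomial, and we count equations near a limit polynomial with one multiple
root. This produces an isolated parameter at which all the given orbits are
superattracting, and the theorem follows.

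The idea of looking for attracting orbits comes from~\cite{G2}. Degenerations, of
a different kind, are applied to the independence of multipliers in~\cite{G3}.
The study of periodic critical points through the behavior of the parameter space
at infinity goes back to Branner and Hubbard~\cite{BH}; in particular, Bassanelli
and Berteloot~\cite[Section~4.2]{BB} use it to control the intersections of loci
with attracting orbits of distinct periods. No result of these papers is used
below.

\subsection{The space of polynomials with $k$ marked orbits}
Let $n\ge2$, $1\le k\le n-1$ and $\bfm=(m_1,\dots,m_k)\in\bbN^k$. We write
$\mcP^n\cong\bbC^{n-1}$ for the space of centered monic polynomials
$z^n+a_{n-2}z^{n-2}+\dots+a_0$, and put
$$
V=\{(p,z_1,\dots,z_k)\in\mcP^n\times\bbC^k\mid p^{\circ m_i}(z_i)=z_i
\text{ for all } i\},\qquad \lambda_i=(p^{\circ m_i})'(z_i).
$$
Near a point at which all $\lambda_i\ne1$, the implicit function theorem
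represents $V$ as the graph of a holomorphic map over an open subset of $\mcP^n$.
Exactly one irreducible component of $V$ passes through such a point. It has
dimension $n-1$ and coincides with $V$ near that point.

\begin{definition}
Fix a point $y_*\in V$ at which $z_1,\dots,z_k$ have minimal periods
$m_1,\dots,m_k$, lie on different orbits, and have multipliers different
from~$1$. We denote by $M=M^n_\bfm$ the irreducible component of $V$ through
$y_*$, and by $\pi\colon M\to\mcP^n$ the projection.
\end{definition}

\begin{remark}
Part (ii) above shows that $M$ does not depend on $y_*$. We neither use nor
reprove this fact, since our argument applies to every choice of $y_*$.
\end{remark}

\subsection{The multiplier map}
Let $\Lambda=(\lambda_1,\dots,\lambda_k)\colon M\to\bbC^k$. Where $\pi$ is
unramified, the coefficients $a_j$ are local coordinates on $M$. The derivatives
of $\Lambda$ in these coordinates are rational functions on $M$, by implicit
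differentiation.

\begin{theorem}[Gorbovickis~\cite{G1}]\label{main_th}
For all $n$, $k$, $\bfm$, $y_*$ as above and all indices
$0\le j_1<\dots<j_k\le n-2$, the function
$$
\Delta=\det\left(\frac{d\Lambda}{d(a_{j_1},\dots,a_{j_k})}\right)
$$
does not vanish identically on $M^n_\bfm$. Hence the equation $\Delta=0$ defines
an algebraic subset of codimension~$1$ in $M^n_\bfm$.
\end{theorem}

The theorem makes $\Lambda$ a submersion at some point, so its image lies in no
algebraic hypersurface. For $k=n-1$ this gives:

\begin{corollary}
Any $n-1$ distinct periodic orbits have multipliers that are algebraically
independent over $\bbC$ as multiple valued functions on $\mcP^n$.
\end{corollary}

\begin{remark}\label{codim_rem}
The second assertion of Theorem~\ref{main_th} follows from the first because $M$
is irreducible. Here, as in~\cite{G1}, a set of codimension~$1$ must be allowed to
be empty: for $n=2$ and $\bfm=(2)$ one has $\lambda_1=4(a_0+1)$ and $\Delta=4$.
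\end{remark}

\section{The plan of the proof}
Besides the implicit function theorem and basic properties of dimension, we need
two textbook facts. The words ``near'' and ``isolated'' always refer to the
Euclidean topology.

\begin{itemize}
\item[(A)] In an irreducible affine algebraic set of dimension $d$, every
irreducible component of the common zero set of $r$ polynomials has dimension at
least $d-r$ \cite[Chapter~I, \S6]{Sh}.
\item[(B)] A holomorphic map from a domain in $\bbC^k$ to $\bbC^k$ is open near an
isolated zero \cite[Chapter~5, \S2]{GH}. By Sard's theorem, its Jacobian is then
not identically zero.
\end{itemize}

Let $E$ be the linear span of $z^{j_1},\dots,z^{j_k}$. The theorem reduces to the
following lemma, whose proof is completed in Section~\ref{zero_sec}.

\begin{lemma}\label{key_l}
There is a point $y_1\in M$ which is an isolated zero of the restriction of
$\Lambda$ to $\pi^{-1}(p_1+E)$, where $p_1=\pi(y_1)$.
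\end{lemma}

\begin{proof}[Proof of Theorem~\ref{main_th}]
At $y_1$ all $\lambda_i=0\neq1$, so $a_{j_1},\dots,a_{j_k}$ are local coordinates
on $\pi^{-1}(p_1+E)$ near $y_1$. In these coordinates $\Lambda$ has an isolated
zero and its Jacobian is $\Delta$. Now apply~(B) and Remark~\ref{codim_rem}.
\end{proof}

\section{Degeneration of periodic orbits}
For $y=(p,z_1,\dots,z_k)\in M$ put $z_{i,s}=p^{\circ s}(z_i)$, where
$s\in\bbZ/m_i\bbZ$. There are $N=m_1+\dots+m_k$ such pairs $(i,s)$. We first note
that superattracting orbits do not collide.

\begin{lemma}\label{distinct_l}
If $y\in M$ and $\Lambda(y)=0$, then the $N$ points $z_{i,s}$ are distinct at $y$.
\end{lemma}
\begin{proof}
Let $m=m_1\cdots m_k$. Everywhere on $M$, each $z_{i,s}$ solves the equation
$p^{\circ m}(z)=z$. At $y$ these solutions are simple, because
$(p^{\circ m})'(z_{i,s})=0$. If two of them agree at $y$, then by uniqueness in
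the implicit function theorem they agree near $y$, and hence on all of the
irreducible set $M$. But they differ at $y_*$.
\end{proof}

Given $t\in\bbC^*$ and $y\in M$, we rescale the polynomial and its orbits:
$$
q(z)=t^np(z/t)\in\mcP^n,\qquad w_{i,s}=t\,z_{i,s}.
$$
This multiplies the coefficient $a_j$ by $t^{n-j}$, so it takes $p+E$ to $q+E$.
We have
\begin{equation}\label{orbit_eq}
q(w_{i,s})=t^{n-1}w_{i,s+1},
\end{equation}
\begin{equation}\label{mult_eq}
\prod_{s}q'(w_{i,s})=t^{(n-1)m_i}\lambda_i.
\end{equation}
Let $X\subset\bbC\times\mcP^n\times\bbC^N$ be the Zariski closure of the set of all
resulting triples $(t,q,w)$. The map $(t,y)\mapsto(t,q,w)$ is a closed embedding of
$\bbC^*\times M$ into $\{t\ne0\}$. Thus $X$ is irreducible of dimension $n$, and
$X\cap\{t\ne0\}$ is identified with $\bbC^*\times M$.

Equation~(\ref{orbit_eq}) holds on all of $X$. In particular, on
$X_0=X\cap\{t=0\}$ every $w_{i,s}$ is a root of $q$. From now on we abbreviate
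$w_{i,0}$ to $w_i$.

\begin{lemma}\label{limit_l}
If $q_0\in\mcP^n$ has a root $\alpha$ of multiplicity at least $k$, then $X_0$
contains a point $(0,q_0,w)$ with $w_1=\dots=w_k=\alpha$.
\end{lemma}
\begin{proof}
Letting $t\to0$ with $y$ fixed shows that $(0,z^n,0)\in X_0$. So $X_0$ is nonempty,
and by~(A) it has an irreducible component $C$ of dimension at least $n-1$.

Let $H=\{r\in\bbC^n\mid r_1+\dots+r_n=0\}$. For each function $\sigma$ from the
set of pairs $(i,s)$ to $\{1,\dots,n\}$, define a map on $H$ by
$$
\phi_\sigma(r)=\Big(0,\ \prod_{l=1}^n(z-r_l),\ (r_{\sigma(i,s)})_{i,s}\Big).
$$
The finitely many sets $\phi_\sigma(H)$ cover $X_0$, so $C$ lies in the Zariski
closure of one of them. That closure is irreducible of dimension at most $n-1$,
and therefore equals $C$. Hence $\phi_\sigma(H)\subset X_0$ for this $\sigma$.

Now list the roots of $q_0$ as $r_1,\dots,r_n$, placing $\alpha$ in the positions
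$\sigma(1,0),\dots,\sigma(k,0)$. This is possible because there are at most $k$
such positions. Then $\phi_\sigma(r)$ is the required point.
\end{proof}

\section{Choice of the limit polynomial}
\begin{lemma}\label{choice_l}
There exist $q_0\in\mcP^n$ and $\alpha\in\bbC$ such that

(i) $\alpha$ is a root of $q_0$ of multiplicity exactly $k+1$, and all other roots
are simple;

(ii) $(q_0,\alpha)$ is isolated among the pairs $(q,\beta)\in(q_0+E)\times\bbC$
for which $\beta$ is a root of $q$ of multiplicity at least $k+1$.
\end{lemma}
\begin{proof}
If $k=n-1$, take $\alpha=0$ and $q_0=z^n$. If $k<n-1$, take $\alpha=1$, and let
the other $n-k-1$ roots of $q_0$ be distinct negative numbers with sum $-(k+1)$.
Then $q_0\in\mcP^n$ and (i) holds.

In both cases no nonzero $e\in E$ vanishes to order at least $k$ at $\alpha$. In
the first case this is because $\deg e<k$. In the second case, for
$e=\sum_l c_lz^{j_l}$ such vanishing gives
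$$
\Big(z\frac{d}{dz}\Big)^{\nu}e\,\Big|_{z=1}=\sum_{l=1}^k c_l\,j_l^{\,\nu}=0,
\qquad 0\le\nu<k,
$$
and this Vandermonde system has only the zero solution.

The pairs in (ii) are the zeros of the map
$(q,\beta)\mapsto(q^{(\nu)}(\beta))_{0\le\nu\le k}$ between spaces of dimension
$k+1$. Its differential at $(q_0,\alpha)$ sends $(e,b)\in E\times\bbC$ to
$$
\big(e(\alpha),\ \dots,\ e^{(k-1)}(\alpha),\
e^{(k)}(\alpha)+b\,q_0^{(k+1)}(\alpha)\big).
$$
If this vector is zero, then $e=0$ by the previous paragraph, and then $b=0$
by~(i). So (ii) follows from the inverse function theorem.
\end{proof}

\section{Existence of an isolated zero}\label{zero_sec}
\begin{proof}[Proof of Lemma~\ref{key_l}]
Take $q_0$ and $\alpha$ from Lemma~\ref{choice_l}, and let $x_0\in X_0$ be the
point given by Lemma~\ref{limit_l}. Consider
$$
Z=\{(t,q,w)\in X\mid q\in q_0+E,\ \ (z-w_1)\cdots(z-w_k)\text{ divides }q'\}.
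$$
The first condition consists of $n-1-k$ linear equations. The second consists of
$k$ polynomial equations, namely the vanishing of the remainder of the division.
So $Z$ is defined by $n-1$ equations in the $n$-dimensional set $X$, and it
contains $x_0$.

\medskip
\emph{Step 1: $x_0$ is isolated in $Z\cap\{t=0\}$.}

Let $(0,q,w)\in Z$ be near $x_0$. Then $w_1,\dots,w_k$ are roots of $q$ near
$\alpha$, and $q$ has exactly $k+1$ roots near $\alpha$, counted with multiplicity.
A value that occurs $\mu$ times among $w_1,\dots,w_k$ is a root of $q'$ of
multiplicity at least $\mu$, hence a root of $q$ of multiplicity at least $\mu+1$.
If $\ell$ different values occur, we get $k+\ell\le k+1$. Thus $\ell=1$, and $w_1$
is a root of $q$ of multiplicity $k+1$. By Lemma~\ref{choice_l}(ii), $q=q_0$.
Since all $w_{i,s}$ are roots of $q_0$, only finitely many possibilities for $w$
remain.

\medskip
\emph{Step 2: arbitrarily near $x_0$ there is a point $x_1=(t_1,q_1,w^1)\in Z$
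with $t_1\ne0$ which is isolated in $Z\cap\{t=t_1\}$.}

By~(A), each irreducible component $C$ of $Z$ through $x_0$ has dimension at
least~$1$. By Step~1, $x_0$ is isolated in $C\cap\{t=0\}$. Applying~(A) to $C$ and
the equation $t=0$, we see that $C$ is a curve on which $t$ is not constant.
Hence $t$ takes each value only finitely often on $C$. Near $x_0$ the set $Z$ is
the union of these finitely many curves, so any $x_1\in Z\setminus\{x_0\}$
sufficiently near $x_0$ will do.

\medskip
\emph{Step 3: if $x_1$ is sufficiently near $x_0$, then the corresponding point
$y_1\in M$ is as required.}

On $Z$ we have $q'(w_i)=0$ for all $i$, so $\Lambda(y_1)=0$ by~(\ref{mult_eq}). By
Lemma~\ref{distinct_l}, the $w_{i,s}$ are distinct at $x_1$. On $Z$ write
$$
q'=(z-w_1)\cdots(z-w_k)\,h,
$$
where the polynomial $h$ depends continuously on the point of $Z$. At $x_0$ we
have $h=q_0'/(z-\alpha)^k$, which by Lemma~\ref{choice_l}(i) vanishes at no root
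of $q_0$. Thus all $h(w_{i,s})$ are nonzero at $x_0$, and hence at $x_1$. It
follows that at $x_1$, and therefore on a neighborhood of $x_1$ in $X$,
\begin{equation}\label{open_eq}
w_1,\dots,w_k\text{ are distinct,}\qquad\text{and}\qquad
q'(w_{i,s})\ne0\ \text{ for } s\ne0.
\end{equation}

Now let $y\in\pi^{-1}(p_1+E)$ be a zero of $\Lambda$ near $y_1$, and let
$x=(t_1,q,w)$ correspond to $(t_1,y)$. Then $q\in q_1+E=q_0+E$.
By~(\ref{mult_eq}) and~(\ref{open_eq}), the points $w_1,\dots,w_k$ are distinct
roots of $q'$. Hence $x\in Z\cap\{t=t_1\}$. Step~2 gives $x=x_1$, that is, $y=y_1$.
\end{proof}

\end{document}
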